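\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Surf}{\mathcal{S}}
\DeclareMathOperator{\stp}{P_{\mathrm{sp.trees}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Spanning Tree Polytopes without Separators]{Extended Formulations for Spanning Trees of Bounded-genus Graphs without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorini, Huynh, Joret and Pashkovich that the spanning tree polytope of a connected $n$-vertex graph on a surface of genus $g \geqslant 1$ has extension complexity $O(g^{1/2} n^{3/2} + g^{3/2} n^{1/2})$. The proof rests on Edmonds' description of the polytope and Euler's formula, and needs neither a planarization theorem nor a separator theorem.
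\end{abstract}

\maketitle

\section{Introduction}

A system of linear equations and inequalities in variables $(x,y)$ is an \emph{extended formulation} of a polytope $P$ if projecting its solution set to the $x$-variables gives $P$. Its \emph{size} counts the inequalities only, and the least possible size is the \emph{extension complexity} $\xc(P)$.

Throughout, $G = (V,E)$ is a connected simple graph with $n$ vertices. Writing $\chi^T \in \R^E$ for the characteristic vector of $T \subseteq E$, the \emph{spanning tree polytope} of $G$ is
$$
\stp(G) = \conv \{\chi^T \mid T \text{ is the edge set of a spanning tree of } G\}\,.
$$
Wong~\cite{Wong80} and Martin~\cite{Martin91} found extended formulations of size $O(n|E|)$ for this polytope, and Williams~\cite{Williams02} found one of size $O(n)$ when $G$ is planar.

A surface has \emph{genus} $g$ if it arises from the sphere by adding $g$ handles or $g$ crosscaps. The purpose of this note is to give a simpler proof of the following theorem, which is due, apart from the explicit constants, to Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP17}.

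\begin{thm} \label{thm:main}
If $G$ embeds in a surface of genus $g \geqslant 1$, then
$$
\xc(\stp(G)) \leqslant (5 + 12\sqrt{gn}\,)\,|E| = O(g^{1/2} n^{3/2} + g^{3/2} n^{1/2})\,.
$$
\end{thm}

The earlier proofs take the factor $\sqrt{gn}$ from a structural theorem on embedded graphs. The original one uses the theorem of Djidjev and Venkatesan~\cite{DV95} that $G$ can be made planar by deleting $O(\sqrt{gn})$ vertices. It combines this with Williams' theorem, Balas' union of polytopes~\cite{Balas88}, and a reduction to the non-empty subgraph polytope~\cite{CKWW15}. Aprile, Fiorini, Huynh, Joret and Wood~\cite{AFHJW21} instead recurse on balanced separators, which have size $O(\sqrt{gn})$ by the separator theorem for surfaces (see~\cite{GHT84}). Their argument is the simplest we know of, and unlike ours it extends to all proper minor-closed classes. In both approaches, the work lies in finding a \emph{small} set of vertices whose deletion simplifies the graph.

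Our observation is that this set need not be small. We cut the surface open to a disk along a subgraph covered by $4g$ shortest paths. This subgraph may have $\Omega(n)$ vertices, even on the torus. However, once every $k$th breadth-first layer has been dealt with, each of these vertices needs variables only for the edges in nearby layers. Every edge is then used $O(n/k + gk)$ times, and it remains to choose $k$. There is no recursion, and the constraints inside the disk are verified by one application of Euler's formula, so the planar case is not assumed either.

The individual ingredients are known, and we include their short proofs. Lemma~\ref{lem:root} is the part of Martin's formulation that belongs to one root. The idea of applying it to selected roots and subgraphs, and checking the outcome against Edmonds' description, comes from~\cite{AFHJW21}. Lemma~\ref{lem:cut} is Eppstein's tree-cotree construction~\cite{Eppstein03} for a breadth-first tree, as used by Dujmovi\'c, Morin and Wood~\cite[Lemma~9]{DMW19}. The system in Lemma~\ref{lem:disk} is that of Williams, with one equation per edge relaxed to an inequality and with incident roots as prescribed in~\cite{VB19}. In the plane it encodes Temperley's correspondence between trees and matchings (see~\cite{KPW00}). Removing every $k$th layer is familiar from Baker~\cite{Baker94}, and breadth-first layers are also the usual starting point for separator and planarization theorems. What we add is a way of combining these ingredients that makes those theorems unnecessary.

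It is conjectured in~\cite{FHJP17} that $\xc(\stp(G)) = O(n)$ on every fixed surface. We do not improve the order of the bound here.

\section{The Proofs}

We prove three lemmas and then deduce Theorem~\ref{thm:main}. For $U \subseteq V$, let $E(U)$ be the edge set of the induced subgraph $G[U]$, and call $U$ \emph{connected} if $G[U]$ is non-empty and connected. For $E' \subseteq E$, put $x(E') = \sum_{e \in E'} x_e$. The only polyhedral result we need is due to Edmonds~\cite{Edmonds71}.

\begin{thm} \label{thm:Edmonds}
A point $x \in \R^E$ lies in $\stp(G)$ if and only if $x \geqslant 0$, $x(E) = n-1$, and every connected set $U \subseteq V$ satisfies
\begin{equation} \label{eq:subtour}
x(E(U)) \leqslant |U| - 1\,.
\end{equation}
\end{thm}

(The usual statement has all non-empty sets $U$. The inequality for such a set follows by summing over the components of $G[U]$.)

Call a linear system in $x$ and auxiliary variables \emph{valid} if it has a solution with $x = \chi^T$ for each spanning tree $T$. By convexity, it then has a solution for each $x \in \stp(G)$. So valid systems with disjoint sets of auxiliary variables form an extended formulation as soon as they jointly imply the constraints of Theorem~\ref{thm:Edmonds}. Our first system handles sets that contain a given vertex.

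\begin{lem} \label{lem:root}
Let $W \subseteq V$ be connected and let $v \in W$. There is a valid system $R(W,v)$ of size at most $3|E(W)|$ that implies \eqref{eq:subtour} whenever $v \in U \subseteq W$.
\end{lem}

\begin{proof}
Each edge $e = uw \in E(W)$ splits its value between its ends: $x_e = y_{e,u} + y_{e,w}$ with $y_{e,u}, y_{e,w} \geqslant 0$. We require that $v$ receives exactly $0$ in total, and that every other vertex of $W$ receives at most $1$. This takes $2|E(W)| + |W| - 1 \leqslant 3|E(W)|$ inequalities. If $v \in U \subseteq W$, then all of $x(E(U))$ is received by $U \setminus \{v\}$, which gives~\eqref{eq:subtour}.

For validity, given a spanning tree $T$, root each component of the forest $(W, T \cap E(W))$, with $v$ among the roots. Let each edge of this forest give $1$ to its end farther from the root.
\end{proof}

We now turn to the surface. Assume that $G$ is as in Theorem~\ref{thm:main}, and that $n \geqslant 3$, since otherwise $\stp(G)$ is a point. An embedding is \emph{cellular} if all its faces are open disks. It is standard that a connected graph embedded in a surface has a cellular embedding in a surface of at least the same Euler characteristic~\cite{Youngs63}. Fix such an embedding of $G$, with surface $\Surf$ and face set $F$. Euler's formula gives
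\begin{equation} \label{eq:Euler}
n - |E| + |F| \geqslant 2 - 2g\,.
\end{equation}
Since $3|F| \leqslant 2|E|$, it follows that $|E| \leqslant 3n + 6g$.

We identify the edges of $G$ with those of its dual graph. Every spanning tree $T$ of $G$ has a \emph{cotree}, meaning a spanning tree of the dual that uses no edge of $T$. Otherwise $T$ would contain a non-empty cut of the dual. Walking around any vertex of $G$, one crosses this cut an even number of times, so the cut would contain a cycle of $G$.

Fix a vertex $r$, and let the $i$th \emph{layer} consist of the vertices at distance $i$ from $r$.

\begin{lem} \label{lem:cut}
There is a subgraph $K$ of $G$ containing $r$, with at most $4g$ vertices in each layer, such that $\Surf \setminus K$ is an open disk.
\end{lem}

\begin{proof}
Take a breadth-first spanning tree $T$ rooted at $r$ and a cotree $C$. By~\eqref{eq:Euler}, the set $L = E \setminus (T \cup C)$ has $|E| - (n-1) - (|F|-1) \leqslant 2g$ edges. Let $K$ consist of $r$, the edges of $L$, and the paths in $T$ from $r$ to the ends of these edges. There are at most $4g$ such paths, and each meets every layer at most once.

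To obtain $K$ from $G$, first delete the edges of $C$. This glues the faces along a tree into a single open disk. Then remove the part of $T$ outside $K$, one leaf at a time. Each removal closes a slit in the face, which remains an open disk.
\end{proof}

A single system of linear size handles all the sets inside this disk.

\begin{lem} \label{lem:disk}
There is a valid system $D$ of size at most $5|E|$ that implies $x \geqslant 0$, $x(E) = n-1$, and \eqref{eq:subtour} for every connected set $U$ disjoint from $K$.
\end{lem}

\begin{proof}
Choose a face $f$ incident with $r$. Each vertex other than $r$ and each face other than $f$ distributes exactly one unit among its incident edges, using one non-negative variable per incident edge. We require that each edge $e$ receives at most $1$ in total, and that $x_e$ equals the amount it receives from its two ends. This system $D$ has at most $4|E| + |E|$ inequalities, and it implies $x \geqslant 0$ and $x(E) = n-1$.

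For validity, given a spanning tree $T$, root it at $r$ and root a cotree at $f$. Let each non-root vertex or face give its unit to the edge leading to its parent.

Now let $U$ be connected and disjoint from $K$. Viewing the disk $\Surf \setminus K$ as the plane, let $H$ be the plane graph formed by $G[U]$ and all vertices and edges of $G$ inside the bounded faces of $G[U]$. It is connected because $G$ and $G[U]$ are. Let $I = V(H) \setminus U$, and let $J$ be the set of bounded faces of $H$. The members of $J$ are faces of $G$. Since $r \notin V(H)$, we have $r \notin I$ and $f \notin J$. Thus each member of $I \cup J$ gives a whole unit to the edges of $H$, while the vertices of $U$ give them at least $x(E(U))$. Therefore
$$
x(E(U)) + |I| + |J| \leqslant |E(H)| = |U| + |I| + |J| - 1\,,
$$
where the equality is Euler's formula for $H$. This is~\eqref{eq:subtour}.
\end{proof}

It remains to put the systems together.

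\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k = \lceil \frac12 \sqrt{n/g}\, \rceil$. Partition $V$ into $k$ possibly empty classes according to the distance from $r$ modulo $k$, and let $X$ be a smallest class, so that $|X| \leqslant n/k$. No edge skips a layer, so each component of $G - X$ meets at most $k-1$ layers. By Lemma~\ref{lem:cut}, it contains at most $4g(k-1)$ vertices of $K$.

Impose the following valid systems, each with its own auxiliary variables:
\begin{enumerate}
\item[(a)] the system $D$;
\item[(b)] $R(V,v)$ for each $v \in X$;
\item[(c)] $R(W,v)$ for each component $G[W]$ of $G - X$ and each $v \in W \cap V(K)$.
\end{enumerate}
Consider a connected set $U$. If $U$ avoids $K$, then (a) implies~\eqref{eq:subtour}. If $U$ meets $X$, then (b) does. Otherwise $U$ lies in one component of $G - X$ and contains a vertex of $K$, so (c) does. As (a) also gives $x \geqslant 0$ and $x(E) = n-1$, Theorem~\ref{thm:Edmonds} shows that we have an extended formulation of $\stp(G)$.

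The components of $G - X$ have at most $|E|$ edges altogether, so the size is at most
$$
5|E| + \frac{n}{k} \cdot 3|E| + 4g(k-1) \cdot 3|E| \leqslant (5 + 12\sqrt{gn}\,)\,|E|\,.
$$
Since $|E| \leqslant 3n + 6g$, this is $O(g^{1/2} n^{3/2} + g^{3/2} n^{1/2})$.
\end{proof}

On the sphere we may take $K$ to be the single vertex $r$. Then $D$ and $R(V,r)$ already form an extended formulation of size at most $8|E|$, which recovers Williams' linear bound for $g = 0$.

\end{document}
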